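\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{Countable Meets of Semidecidable Propositions via Conditional Jumps}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Type theory}
\ccsdesc[500]{Theory of computation~Constructive mathematics}
\keywords{Semidecidability, Brouwer trees, homotopy type theory, unique choice}

\usepackage{mathtools}

\newcommand{\N}{\mathbb N}
\newcommand{\Bool}{\mathbf 2}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Brw}{\mathsf{Brw}}
\newcommand{\bzero}{\mathsf{zero}}
\DeclareMathOperator{\bsuc}{\mathsf{succ}}
\DeclareMathOperator{\blim}{\mathsf{limit}}
\newcommand{\defeq}{\mathrel{\vcentcolon\equiv}}

\begin{document}

\maketitle

\begin{abstract}
Working in homotopy type theory with Brouwer tree ordinals, de Jong, Kraus, Mohammadzadeh and Nordvall Forsberg proved that a countable meet of semidecidable propositions is $\omega^2$-decidable, without assuming countable choice. We give a simpler proof in the same setting. It rests on one operation, which adds $\omega$ to a limit ordinal on the condition that a semidecidable proposition holds. Three properties determine the result uniquely, so the operation can be iterated along a family by ordinary recursion, and the theorem follows from those properties. The same construction gives the companion results on countable joins and quantifier alternations.
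\end{abstract}

\section{Introduction}

Many mathematical statements assert that each of infinitely many searches succeeds. The Collatz conjecture is an example: for one starting value, we can run the iteration and wait for it to reach $1$, but the conjecture concerns all starting values at once. In constructive mathematics, a single search is modelled by a \emph{semidecidable} proposition, one that is equivalent to the occurrence of a $1$ in some binary sequence~\cite{rosolini,bauer}. A statement like the above is thus a countable meet $\forall n.\,P_n$ of semidecidable propositions.

De Jong, Kraus, Mohammadzadeh and Nordvall Forsberg~\cite{gendec} grade such statements by Brouwer tree ordinals. They call a proposition \emph{$\alpha$-decidable} if it is equivalent to $\alpha \leq x$ for some ordinal $x$, and their central theorem says that every countable meet of semidecidable propositions is $\omega^2$-decidable.

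The difficulty comes from the absence of countable choice. For each $P_n$, a suitable binary sequence merely exists, and we cannot select one for all $n$ simultaneously. Nevertheless, the whole family has to be encoded in a single ordinal.

We encode one proposition at a time. Given a limit ordinal $a$ and a semidecidable proposition $Q$, we follow a sequence with limit $a$ while searching for evidence of $Q$, and switch to the sequence $k \mapsto a+k$ if the search succeeds. The resulting limit $a \oplus Q$, the \emph{conditional jump}, depends only on $a$ and $Q$. We can therefore form $\omega$, $\omega \oplus Q_0$, $(\omega \oplus Q_0) \oplus Q_1$, and so on, without making choices.

\subsubsection*{Setting}

As in~\cite{gendec}, our foundation is homotopy type theory~\cite{hott} with the type of Brouwer trees from~\cite{knx21,knx23}. We assume neither countable choice, nor Markov's principle, nor propositional resizing. The symbols $\exists$ and $\lor$, and the words ``some'' and ``or'', are propositionally truncated, and we unpack them only when the goal is a proposition.

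\subsubsection*{Summary of main results}

We reprove the theorem on countable meets \cite[Thm~33]{gendec} at full strength as \cref{thm:meet}. The proof uses two short lemmas (\cref{lem:jump,lem:growth}) and, from the literature, only the basic order properties in \cref{lem:basic}. We then deduce the theorems on countable joins and quantifier alternations \cite[Thms~38 and~40]{gendec}. Unlike the original proofs, ours have not been machine-checked.

\subsubsection*{Related work}

The only earlier proof that we know of is the one in \cite[Section~7]{gendec}. It obtains binary sequences for the first $n$ propositions by finite choice, normalizes them, and turns their pointwise sum into an ordinal. A bisimulation argument shows that this map is weakly constant (Lemmas~29 and~30 there), so that it factors through the truncation. Three further lemmas (34--36) analyse the resulting \emph{characteristic ordinal} by unfolding its construction. In particular, recovering $P_n$ requires comparing the family with its shifts and cancelling a summand~$\omega$.

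We keep the shape of that witness: the passage to initial conjunctions, the contribution of one $\omega$ per true proposition, and an outer limit of the form $\blim(\lambda n.\,a_n+n)$ all come from~\cite{gendec}. Our contribution is the recursive definition of the $a_n$ through the specification in \cref{lem:jump}. It replaces finite choice, counting and weak constancy by a uniqueness argument for a single step, and no later proof unfolds the construction of that step. Shifted families and cancellation of $\omega$ are no longer needed.

The sequence that realizes a conditional jump adapts the jumping sequence of Kraus, Nordvall Forsberg and Xu~\cite{knx23} (see also \cite[Def~7]{gendec}), which counts through the natural numbers and moves to $\omega$ on seeing a $1$. Defining a function by a specification with exactly one solution is the standard principle of unique choice \cite[Section~3.9]{hott}, which is applied to minima of ordinals in \cite[Section~9.1]{gendec}.

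\subsubsection*{Contents}

\cref{sec:prelim} collects definitions and known facts. We construct conditional jumps in \cref{sec:jumps} and prove the main theorem in \cref{sec:meets}. \cref{sec:further} treats joins and alternations, and \cref{sec:conclusions} concludes.

\section{Brouwer Trees and Ordinal Decidability}\label{sec:prelim}

By an \emph{ordinal} we mean an element of the set $\Brw$ of~\cite{knx21,knx23}, which is generated together with a proposition-valued relation $\leq$. We write $\alpha<\beta$ for $\bsuc\alpha \leq \beta$. The point constructors are $\bzero$, $\bsuc$ and $\blim$, where $\blim f$ requires a sequence $f : \N \to \Brw$ with $f_k < f_{k+1}$ for all $k$. The constructors of $\leq$ make the relation transitive, $\bzero$ least, $\bsuc$ monotone, and $\blim f$ the least upper bound of $f$. A path constructor identifies $\blim f$ and $\blim g$ when $f$ and $g$ are \emph{bisimilar}, that is, when every term of either sequence is bounded by some term of the other. We call $a$ a \emph{limit ordinal} if $\exists f.\, a = \blim f$.

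\begin{lemma}[{\cite[Sections~4.1--4.3]{knx21}}]\label{lem:basic}
The order on $\Brw$ has the following properties.
\begin{romanenumerate}
\item The relation $\leq$ is reflexive, $<$ is irreflexive, and $\alpha<\beta$ implies $\alpha\leq\beta$.
\item If $\bsuc\alpha \leq \bsuc\beta$, then $\alpha\leq\beta$.
\item If $\gamma < \blim f$, then $\gamma < f_k$ for some $k$. \qed
\end{romanenumerate}
\end{lemma}

By the constructors, a chain of inequalities is strict as soon as one of its links is. In particular, $f_k < \blim f$. Together with (iii), this shows that \emph{limit ordinals with the same strict predecessors are equal}, since their sequences are bisimilar.

Arithmetic is defined by the usual recursion~\cite{knx21,knx23}. For $n:\N$, the ordinal $\alpha+n$ is the $n$-fold successor of $\alpha$, and
\[
\alpha+\omega = \blim(\lambda k.\,\alpha+k), \qquad
\omega\cdot(n+1) = \omega\cdot n+\omega, \qquad
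\omega^2 = \blim(\lambda k.\,\omega\cdot k),
\]
where $\omega\cdot 0=\bzero$ and $\omega \cdot 1 = \omega$. Thus $\alpha+n$ and $\alpha+\omega$ are monotone in $\alpha$, and by (ii), $\alpha+n<\beta+n$ implies $\alpha<\beta$.

\begin{definition}[\cite{gendec}]
A proposition $P$ is \emph{semidecidable} if
\[
\exists s:\N\to\Bool.\,(P \leftrightarrow \exists i.\, s_i=1),
\]
and we say that such an $s$ \emph{semidecides} $P$. For $\alpha:\Brw$, it is \emph{$\alpha$-decidable} if
\[
\exists x:\Brw.\,(P \leftrightarrow \alpha\leq x).
\]
\end{definition}

\section{Conditional Jumps}\label{sec:jumps}

Classically, we would define $a\oplus Q$ to be $a+\omega$ if $Q$ holds and $a$ otherwise. This case distinction is unavailable, but for semidecidable $Q$ the following substitute suffices.

\begin{lemma}[Conditional jump]\label{lem:jump}
Let $a$ be a limit ordinal and $Q$ a semidecidable proposition. There is a unique limit ordinal $c$, written $a\oplus Q$, such that
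\begin{align}
& a \leq c, \tag{J1}\label{J1}\\
& Q \;\to\; c = a+\omega, \tag{J2}\label{J2}\\
& \forall \gamma.\ \big(\gamma<c \;\to\; (\gamma<a) \lor Q\big). \tag{J3}\label{J3}
\end{align}
\end{lemma}
\begin{proof}
\emph{Uniqueness.} Let $c$ and $c'$ be solutions, and let $\gamma<c$. By \eqref{J3}, we have $\gamma<a$ or~$Q$. In the first case, $\gamma<a\leq c'$. In the second, $\gamma<c=a+\omega=c'$. By symmetry, $c$ and $c'$ have the same strict predecessors, so they are equal.

\emph{Existence.} All conditions on $c$ are propositions, so by uniqueness, the $\Sigma$-type of solutions is a proposition. To inhabit it, we may therefore take a sequence $f$ with $a=\blim f$ and a sequence $s$ that semidecides $Q$. Define, by a decidable case distinction,
\[
h_k \defeq
\begin{cases}
f_k & \text{if } s_0=\dots=s_k=0,\\
a+k & \text{otherwise.}
\end{cases}
\]
Both branches are strictly increasing, $h$ can only pass from the first to the second, and $f_k<a$ for all $k$. Hence $h$ is strictly increasing, and we set $c\defeq\blim h$.

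Since $f_k\leq h_k$ for all $k$, we have \eqref{J1}. If $Q$ holds, then $h_k=a+k$ from some index on, so $h$ is bisimilar to $\lambda k.\,a+k$, which gives \eqref{J2}. Finally, if $\gamma<c$, then $\gamma<h_k$ for some $k$ by \cref{lem:basic}(iii). In the first branch, this gives $\gamma<f_k<a$, and in the second branch, $Q$ holds. This is \eqref{J3}.
\end{proof}

The proof inhabits an untruncated $\Sigma$-type from truncated hypotheses. By projection, $\oplus$ is therefore a function from limit ordinals and semidecidable propositions to limit ordinals.

\section{Countable Meets}\label{sec:meets}

Our goal is the following result.

\begin{theorem}[{\cite[Thm~33]{gendec}}]\label{thm:meet}
If $P:\N\to\Prop$ and every $P_n$ is semidecidable, then $\forall n.\,P_n$ is $\omega^2$-decidable.
\end{theorem}

We obtain the witness by iterating conditional jumps.

\begin{definition}[Iterated jump]\label{def:iterate}
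For a family $Q:\N\to\Prop$ of semidecidable propositions, define limit ordinals $a_n$ by recursion on $n$, and then $J(Q)$, by
\[
a_0\defeq\omega, \qquad a_{n+1}\defeq a_n\oplus Q_n, \qquad J(Q)\defeq\blim(\lambda n.\,a_n+n).
\]
The last sequence is strictly increasing because $a_n\leq a_{n+1}$ by \eqref{J1}.
\end{definition}

The ordinal $J(Q)$ can exceed $a_j+\omega$ only through a jump at stage $j$ or later:

\begin{lemma}\label{lem:growth}
In the situation of \cref{def:iterate}, if $a_j+\omega<J(Q)$, then $\exists i\geq j.\,Q_i$.
\end{lemma}
\begin{proof}
By \cref{lem:basic}(iii), for some $n$ we have $a_j+n \leq a_j+\omega<a_n+n$, and hence $a_j<a_n$. We show by induction on $n$ that $a_j<a_n$ implies the conclusion. If $n\leq j$, the inequality is impossible, as $a_n\leq a_j$. Otherwise, $n=i+1$ with $i\geq j$, and \eqref{J3} gives $a_j<a_i$ or $Q_i$. The induction hypothesis covers the first case, and in the second we are done.
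\end{proof}

\begin{proof}[Proof of \cref{thm:meet}]
Semidecidable propositions are closed under binary conjunction: given two sequences, take the one whose $k$-th digit is $1$ exactly when both contain a $1$ at an index at most $k$. By induction, each $Q_n\defeq P_0\land\dots\land P_n$ is thus semidecidable. We apply \cref{def:iterate} to $Q$ and claim that
\begin{equation}\label{eq:meet}
(\forall n.\,P_n) \;\longleftrightarrow\; \omega^2\leq J(Q).
\end{equation}
Both directions use that, by $j$ applications of \eqref{J2},
\begin{equation}\label{eq:value}
(\forall i<j.\,P_i) \;\to\; a_j=\omega\cdot(j+1).
\end{equation}

``$\rightarrow$'': By \eqref{eq:value}, we have $\omega\cdot j\leq a_j\leq J(Q)$ for every $j$, so $\omega^2\leq J(Q)$.

``$\leftarrow$'': We prove $P_j$ by strong induction on $j$. The induction hypothesis and \eqref{eq:value} give
\[
a_j+\omega=\omega\cdot(j+2)<\omega^2\leq J(Q).
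\]
By \cref{lem:growth}, $Q_i$ holds for some $i\geq j$, and $P_j$ is one of its conjuncts.
\end{proof}

\section{Countable Joins and Quantifier Alternations}\label{sec:further}

The characteristic ordinal has two further applications in~\cite{gendec}. The iterated jump serves for these as well.

\begin{theorem}[{\cite[Thm~38]{gendec}}]
If $P:\N\to\Prop$ and every $P_n$ is semidecidable, then $\exists n.\,P_n$ is $(\omega\cdot 3)$-decidable.
\end{theorem}
\begin{proof}
Apply \cref{def:iterate} to $P$ itself. If $\omega\cdot 3\leq J(P)$, then $a_0+\omega=\omega\cdot 2<J(P)$, and \cref{lem:growth} gives $\exists n.\,P_n$. Conversely, if $P_i$ holds, then $\omega\cdot 2\leq a_i+\omega=a_{i+1}$. For every $k$, putting $n\defeq i+1+k$ yields $\omega\cdot 2+k\leq a_n+n\leq J(P)$. Hence $\omega\cdot 3\leq J(P)$.
\end{proof}

\begin{theorem}[{\cite[Thm~40]{gendec}}]
Suppose that, for all $n,m:\N$, the proposition $P(n,m)$ is semidecidable and implies $P(n,m+1)$. Then $\exists m.\,\forall n.\,P(n,m)$ is $(\omega^2+\omega)$-decidable.
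\end{theorem}
\begin{proof}
We first check that $\oplus$ is monotone. Let $a\leq b$ be limit ordinals, let $Q$ and $R$ be semidecidable with $Q\to R$, and let $\gamma<a\oplus Q$. By \eqref{J3}, either $\gamma<a\leq b\leq b\oplus R$, or $Q$ holds and $\gamma<a+\omega\leq b+\omega=b\oplus R$. Letting $\gamma$ range over a sequence with limit $a\oplus Q$ gives $a\oplus Q\leq b\oplus R$. By induction on $n$, each $a_n$ in \cref{def:iterate} is monotone in the family with respect to pointwise implication, and hence so is $J$.

The ordinals $x_m\defeq J(\lambda n.\,P(0,m)\land\dots\land P(n,m))$ therefore satisfy $x_m\leq x_{m+1}$, and we can form $z\defeq\blim(\lambda m.\,x_m+m)$. By \eqref{eq:meet}, it remains to show
\[
(\exists m.\ \omega^2\leq x_m) \;\longleftrightarrow\; \omega^2+\omega\leq z.
\]
If $\omega^2\leq x_m$, then $\omega^2+k\leq x_{m+k}+(m+k)\leq z$ for all $k$, so $\omega^2+\omega\leq z$. Conversely, if $\omega^2+\omega\leq z$, then $\omega^2<x_m+m$ for some $m$ by \cref{lem:basic}(iii). For every $k$, we get $\omega\cdot k+m\leq\omega^2<x_m+m$ and thus $\omega\cdot k<x_m$. Hence $\omega^2\leq x_m$.
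\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have derived the three quantifier theorems of~\cite{gendec} from the specification \eqref{J1}--\eqref{J3}. The lack of countable choice is dealt with once, for a single proposition, by the uniqueness part of \cref{lem:jump}. Beyond that lemma, the only fact about semidecidable propositions that we use is their closure under binary conjunction.

\end{document}
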